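\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Synchronization for the inertial K-S equation]{Synchronization and phase transition for the inertial Kuramoto-Sakaguchi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dD}{\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We study the long time behavior of the inertial Kuramoto-Sakaguchi equation for non-identical oscillators. Convergence was previously known only toward the incoherent state, when the noise dominates the coupling. We prove two global results, for arbitrary inertia and noise. First, for any compactly supported law of natural frequencies and any coupling $\kappa$ above a threshold independent of the initial datum, every solution either converges exponentially fast to a unique synchronized rotating wave, or has an order parameter that is eventually $O(1/\kappa)$. The second behavior is unstable. Second, when the frequency law is even and sufficiently narrow, we determine the dynamics for all $\kappa>0$. Every solution converges. Incoherence attracts all data up to and including the critical coupling, and beyond it a unique circle of synchronized states attracts an open and dense set of data.
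\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The Kuramoto model \cite{Ku,Sa} explains how oscillators with different natural frequencies can lock onto a common rhythm. In power grids or arrays of Josephson junctions the oscillators also have inertia, and one is led to the system \cite{TLO,ABS}
\[
\dD\theta^j=\omega^j\,\dD t,\qquad
m\,\dD\omega^j=\Big(\nu^j-\omega^j+\frac\kappa N\sum_{k=1}^N\sin(\theta^k-\theta^j)\Big)\dD t+\sqrt{2\sigma}\,\dD B^j .
\]
Here $m,\kappa,\sigma>0$ are the mass, the coupling strength and the noise intensity, and the natural frequencies $\nu^j$ are drawn from a probability measure $g$. As $N\to\infty$, the distribution $f(t,\theta,\omega,\nu)$ on $\T\times\R^2$ solves the inertial Kuramoto-Sakaguchi equation
\begin{equation}\label{KS}
\begin{cases}
\displaystyle\partial_tf+\omega\,\partial_\theta f+\frac1m\,\partial_\omega\Big(\big(\nu-\omega+\kappa\,\mathrm{Im}(r\,e^{-i\theta})\big)f\Big)=\frac{\sigma}{m^2}\,\partial_\omega^2f,\\[.7em]
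\displaystyle r(t)=\int e^{i\theta}\,\dD f(t),\qquad f(0)=f_{\rm in}.
\end{cases}
\end{equation}
The order parameter $r$ measures synchrony. It vanishes for the incoherent state
\[
f_\infty=\frac1{2\pi}\sqrt{\frac m{2\pi\sigma}}\;e^{-m(\omega-\nu)^2/(2\sigma)}\,\dD\theta\,\dD\omega\,g(\dD\nu).
\]

Choi, Ha, Xiao and Zhang \cite{CHXZ} proved that all solutions in a weighted Sobolev space converge to $f_\infty$ when the noise is large. Filbet and Kang \cite{FK} obtained this by $L^2$ hypocoercivity, for more general data, whenever the coupling is small compared to the noise. The small mass limit is studied in \cite{HSZ,FK}. These results do not address the phenomenon for which the model was introduced, namely synchronization as $\kappa$ increases. For \eqref{KS}, our knowledge of that regime comes from linear analysis, formal expansions and simulations \cite{ABS,GCR,BM,KSm}.

The obstacle is the spread of the natural frequencies. For identical oscillators, \eqref{KS} dissipates a free energy and its steady states are Gibbs measures, so that the methods of \cite{DT,MR} are available. Otherwise the torques $\nu$ keep doing work. No Lyapunov functional is then known, and the synchronized states carry currents and have no closed form.

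Throughout the paper we use the weighted total variation norm
\[
\|\mu\|=\int_{\T\times\R^2}(1+|\nu|)\,(1+|\omega-\nu|)^6\,\dD|\mu| .
\]
We denote by $\cP_g$ the convex set of probability measures with finite norm and $\nu$-marginal $g$. Each $f_{\rm in}\in\cP_g$ generates a unique global solution (Section \ref{sec:basic}). No smallness or regularity of $f_{\rm in}$ is assumed.

\subsection{Synchronization at strong coupling}
Without inertia and noise, concentration of the phases at strong coupling was proved by Ha, Kim, Morales and Park \cite{HKMP}, and exponential convergence by Morales and Poyato \cite{MP}. In both works the required coupling depends on the initial datum. Our first result allows any inertia and any positive noise, and its threshold does not depend on the datum. We write $\bar\nu=\int\nu\,\dD g$.

\begin{theorem}\label{th:1}
Let $m,\sigma,\Delta>0$. There exist $\kappa_0,C>0$, depending only on $m,\sigma,\Delta$, with the following property. For every probability measure $g$ on $[-\Delta,\Delta]$ and every $\kappa\ge\kappa_0$, equation \eqref{KS} has a rotating wave solution $f_*(\theta-\Omega t,\omega,\nu)$ whose order parameter satisfies $|r_*|\ge1-C(\log\kappa)^2/\kappa$, and the following statements hold.
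\begin{enumerate}[(i)]
\item Every solution with $f_{\rm in}\in\cP_g$ satisfies exactly one of
\begin{itemize}
\item[(S)] for some $\theta_\infty\in\T$, $\|f(t)-f_*(\cdot-\Omega t-\theta_\infty,\cdot,\cdot)\|\to0$ exponentially fast;
\item[(I)] $\limsup_{t\to\infty}|r(t)|\le C/\kappa$.
\end{itemize}
\item The wave is orbitally stable. The data of type {\rm(S)} form an open subset of $\cP_g$, which contains all data such that
\begin{equation}\label{crit}
\kappa\,|r(0)|^2\ \ge\ m\int(\omega-\bar\nu)^2\,\dD f_{\rm in}+C\,\kappa^{1/3}(\log\kappa)^{4/3}.
\end{equation}
\item Solutions of type {\rm(I)} are unstable: for every large $t$, $f(t)$ is a limit in $\cP_g$ of data of type {\rm(S)}.
\end{enumerate}
\end{theorem}

By \eqref{crit}, any given datum with $r(0)\ne0$ synchronizes when $\kappa$ is large. Alternative (I) cannot be removed, since $f_\infty$ is a solution.

The proof occupies Sections \ref{sec:sync} and \ref{sec:inc}. As in \cite{HKMP,MP}, one has to control the mass located opposite to the mean phase. Here the noise ejects this mass, and its fall produces kinetic energy, which friction dissipates faster than the torques can supply it.

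\subsection{The phase transition for narrow frequency laws}
Let $g$ be even and $\hat g(t)=\int\cos(\nu t)\,g(\dD\nu)$. The linearization of \eqref{KS} at $f_\infty$ has a zero eigenvalue at the coupling $\kappa_c$ given by \cite{ABS,GCR,KSm}
\begin{equation}\label{kc}
\frac1{\kappa_c}=\frac12\int_0^\infty\big(1-e^{-t/m}\big)\exp\big(-\sigma t+m\sigma(1-e^{-t/m})\big)\,\hat g(t)\,\dD t .
\end{equation}
For identical oscillators, $\kappa_c=2\sigma$. Without inertia, the global attractor for identical oscillators is described by Giacomin, Pakdaman and Pellegrin \cite{GPP}. Also without inertia, Giacomin, Lu\c con and Poquet \cite{GLP} proved local stability of the synchronized states for a given supercritical coupling and sufficiently weak disorder. Our second result is global in the data and holds for all couplings at once.

\begin{theorem}\label{th:2}
Let $m,\sigma>0$. There exists $\Delta_0>0$ such that, for every even probability measure $g$ on $[-\Delta_0,\Delta_0]$, we have $\kappa_c\in(0,\infty)$ and the following holds for \emph{every} $\kappa>0$.
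\begin{enumerate}[(i)]
\item If $\kappa\le\kappa_c$, every solution in $\cP_g$ converges to $f_\infty$. The convergence is exponential if $\kappa<\kappa_c$, and $\|f(t)-f_\infty\|=O(t^{-1/2})$ if $\kappa=\kappa_c$.
\item If $\kappa>\kappa_c$, there is a stationary state $f_*$ with $r_*\neq0$, unique up to rotation. Every solution in $\cP_g$ converges exponentially fast to $f_\infty$ or to a rotation of $f_*$. The circle of rotations of $f_*$ is asymptotically stable, and its basin is open and dense in $\cP_g$.
\item The transition is continuous: $|r_*|\sim c_g\sqrt{\kappa-\kappa_c}$ as $\kappa\downarrow\kappa_c$, with $c_g>0$.
\end{enumerate}
Moreover, given $\kappa_1>2\sigma$, there exists $\eps_0>0$ such that the same conclusions hold for all $\kappa\le\kappa_1$ and every even $g$ with $\int|\nu|\,\dD g\le\eps_0$.
\end{theorem}

For bounded couplings, the proof replaces the missing Lyapunov functional by an inequality between the mean field and the response that it generates, in the spirit of Popov's stability criterion \cite{Po}. For large couplings it relies on Theorem \ref{th:1}.

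\begin{remark}
The last assertion covers Gaussian laws of small variance. The phase diagram proposed in \cite{GCR} on the basis of simulations has a first order transition whenever inertia, noise and disorder are all present. Theorem \ref{th:2} shows that the transition is continuous, with no hysteresis, when the disorder is weak. For broad laws, the expansions in \cite{ABS,KSm} predict a backward branch, so Theorem \ref{th:2} is not expected to hold without a restriction on $g$.
\end{remark}

\begin{remark}
In Theorem \ref{th:1} we do not prove that the data of type {\rm(S)} are dense at time zero; statement {\rm(iii)} concerns large times. The thresholds $\kappa_0$ and $\Delta_0$ are not optimized, and we do not track their dependence on $m$.
\end{remark}

The paper is organized as follows. Section \ref{sec:basic} collects estimates for oscillators in a prescribed field. Section \ref{sec:sync} constructs the wave and proves convergence to it. Section \ref{sec:inc} treats the remaining solutions and completes the proof of Theorem \ref{th:1}. Theorem \ref{th:2} is proved in Section \ref{sec:narrow}, and Section \ref{sec:con} lists some open questions.

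\section{Basic properties}\label{sec:basic}

We replace $(t,\omega,\nu)$ by $(t/m,m\omega,m\nu)$ and set $K=m\kappa$ and $T=m\sigma$. Then $f(t)$ is the law of $(\theta_t,\omega_t,\nu)$, where
\begin{equation}\label{sde}
\dD\theta=\omega\,\dD t,\qquad \dD\omega=(\nu-\omega+F)\,\dD t+\sqrt{2T}\,\dD B,\qquad F=F_h(\theta):=\mathrm{Im}(he^{-i\theta}),
\end{equation}
and the mean field is $h=Kr$. We write $f=f_\nu\,g(\dD\nu)$ and $r[\mu]=\int e^{i\theta}\dD\mu$. For complex numbers, $z\cdot w=\mathrm{Re}(\bar zw)$. Primes denote time derivatives, and $\av{u}_J$ is the average of $u$ over a time interval $J$.

\subsection{Oscillators in a prescribed field}
Fix $\nu$, and replace $F$ in \eqref{sde} by a bounded continuous force $b(t,\theta)$, smooth in $\theta$. Let $S^{\nu,b}_{t,s}$ be the resulting evolution of measures on $\T\times\R$, and let $|\mu|_\nu=\int(1+|\omega-\nu|)^6\dD|\mu|$.

\begin{lemma}\label{lem:mix}
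If $|b|\le b_0$, there are $C,\lambda>0$, depending only on $T$ and $b_0$, such that for all $\nu$ and $t>s$,
\begin{align}
|S^{\nu,b}_{t,s}\mu|_\nu&\le C\big(e^{-\lambda(t-s)}|\mu|_\nu+|\mu(\T\times\R)|\big),\label{mix}\\
|S^{\nu,b}_{t,s}\partial_\omega\mu|_\nu&\le C\,(t-s)^{-1/2}e^{-\lambda(t-s)}|\mu|_\nu.\label{smooth}
\end{align}
\end{lemma}

\begin{proof}
In the variables $(\theta-\nu t,\omega-\nu)$ we may assume $\nu=0$. Let $V=(1+|\omega|)^6$. Integrating the equation for $\omega$ gives $\E V(\omega_t)\le C(1+e^{-(t-s)}V(\omega_s))$. Thus, for a suitable step $t_0$, the transition kernel $P$ satisfies $PV\le V/2+C$.

Let $Q$ be the kernel for $b=0$, which is a periodized nondegenerate Gaussian. For $z$ in a given sublevel set of $V$, we have $Q(z,\cdot)\ge c\,\mathfrak m$ for a fixed probability measure $\mathfrak m$. By Girsanov's theorem and the Cauchy-Schwarz inequality, $P(z,A)\ge c\,Q(z,A)^2$ for every set $A$. Hence $P(z,A)+P(z',A^c)\ge c$ for any two such points $z,z'$. This overlap and the drift inequality are the hypotheses used in the proof of Harris' theorem in \cite{HM}. They imply that $P$ is a strict contraction on measures of mass zero for a weight $1+\beta V$, where $\beta$ and the contraction factor depend only on the constants above. Composing steps gives \eqref{mix}.

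For $b=0$ and $t-s\le1$, \eqref{smooth} follows by differentiating the Gaussian kernel in the initial velocity. It extends to bounded $b$ by iterating Duhamel's formula
\begin{equation}\label{duh}
S^{\nu,\tilde b}_{t,s}-S^{\nu,b}_{t,s}=-\int_s^tS^{\nu,\tilde b}_{t,u}\,\partial_\omega\big((\tilde b-b)(u)\,S^{\nu,b}_{u,s}\big)\,\dD u .
\end{equation}
For $t-s>1$ we use \eqref{mix}, since $\partial_\omega\mu$ has mass zero.
\end{proof}

We record three consequences, decreasing $\lambda$ if necessary.

First, a change of $\nu$ is a change of force. So for $|\nu|\le1$ and $\mu$ of mass zero,
\begin{equation}\label{dnu}
|(S^{\nu,b}_{t,s}-S^{0,b}_{t,s})\mu|_0\le C|\nu|\,e^{-\lambda(t-s)}|\mu|_0 .
\end{equation}

Second, for constant $h$ there is a unique invariant probability measure $\pi_{\nu,h}$. By \eqref{duh},
\begin{equation}\label{neumann}
\pi_{\nu,h+\eta}=\pi_{\nu,h}-\int_0^\infty S^{\nu,F_h}_{u,0}\,\partial_\omega(F_\eta\,\pi_{\nu,h+\eta})\,\dD u,
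\end{equation}
and a similar formula holds for a change of $\nu$. The Neumann series shows that $\pi_{\nu,h}$ is analytic in $(\nu,h)$. Each derivative is bounded in $|\cdot|_\nu$, uniformly for $\nu\in\R$ and bounded $h$. We set $\pi_h=\pi_{\nu,h}\,g(\dD\nu)$, so that $f_\infty=\pi_0$. If $h(t)\to h_\infty$ exponentially fast, then so does $f(t)\to\pi_{h_\infty}$, again by \eqref{duh}.

Third, iterating \eqref{duh} expresses $S^{\nu,F_h}_{t,0}$ as an entire function of the continuous path $h$. The relation $h=Kr[f]$ is then a Volterra equation. Picard iteration and the bound $|h|\le K$ give a unique global solution for $f_{\rm in}\in\cP_g$. By the implicit function theorem, $f_{\rm in}\mapsto f(t)$ is real analytic near $\cP_g$ in the Banach space $X$ of signed measures $\mu_\nu\,g(\dD\nu)$ of finite norm.

\subsection{Entropy and moments}
Let $M=\pi_{0,0}$ be the centered Maxwellian. For a probability density $\phi$ on $\T\times\R$, set
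\[
H(\phi)=T\int\phi\log\frac\phi M\ge0,\qquad D(\phi)=\int\frac{|T\partial_\omega\phi+\omega\phi|^2}{\phi}.
\]
If $\varphi=\varphi(\theta)$ and $|\varphi|\le1$, then integration by parts and the Cauchy-Schwarz inequality give
\begin{equation}\label{loceq}
\Big|\int\omega\varphi\,\phi\Big|^2\le D,\qquad \Big|\int(\omega^2-T)\varphi\,\phi\Big|^2\le D\int\omega^2\phi,\qquad\int\omega^2\phi\le D+2T .
\end{equation}

\begin{lemma}\label{lem:ent}
Let $\phi(t)=S^{0,b}_{t,s}\phi(s)$, where $|b|\le b_0$ and $\phi(s)$ is a probability measure with finite second moment. Then, for $t>s$ and $0<\tau\le1$,
\begin{align}
H(\phi(t))+\int_s^tD(\phi)&\le H(\phi(s))+\int_s^t\!\!\int\omega\,b\,\phi,\label{ent}\\
H(\phi(s+\tau))&\le C_\tau+\frac{b_0^2}{4}+\frac12\int\omega^2\phi(s+\tau).\label{reg}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{ent} is the classical entropy inequality for the kinetic Fokker-Planck equation, see for instance \cite{BD}. It is an identity for smooth rapidly decaying data, and it extends by approximation and lower semicontinuity. For \eqref{reg}, let $\phi^0=S^{0,0}_{s+\tau,s}\phi(s)$, whose density is bounded by a constant depending only on $\tau$ and $T$. Girsanov's theorem gives $\int\phi\log(\phi/\phi^0)\le b_0^2\tau/(4T)$ at time $s+\tau$, and \eqref{reg} follows.
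\end{proof}

Now let $g$ have compact support, and let $\E$ denote expectation for the nonlinear process. We set
\[
r=\rho\,e^{i\psi},\quad R=|h|=K\rho,\quad x=\theta-\psi,\quad k=\E\,\omega^2,\quad r_2=\E\,e^{2i\theta},\quad\delta=\frac{1-|r_2|}2 .
\]
Thus $F=-R\sin x$, and $\E\sin^2(\theta-\alpha)\ge\delta$ for every angle $\alpha$. The quantity $\delta$ is small when the phases gather near two opposite points. We have $r'=i\E[\omega e^{i\theta}]$ and $\E[\omega F]=h\cdot r'=(K\rho^2/2)'$. Differentiating once more,
\begin{align}
r''+r'&=\frac K2(r-\bar r\,r_2)+\E\big[(i\nu-\omega^2)e^{i\theta}\big],\label{r2nd}\\
h\cdot(r''+r')&=\E F^2+\E[\nu F]-h\cdot\E[\omega^2e^{i\theta}],\qquad\E F^2\ge\delta R^2 .\label{vir}
\end{align}
Where $\rho>0$, the radial part of \eqref{r2nd} reads
\begin{equation}\label{polar}
\rho''+\rho'=\rho\,\psi'^2+R\,\E\sin^2x-\E[\nu\sin x+\omega^2\cos x].
\end{equation}

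\section{Convergence to the synchronized wave}\label{sec:sync}

In Sections \ref{sec:sync} and \ref{sec:inc} we pass to the frame rotating at speed $\bar\nu$ and rename $\Delta$, so that $\E\nu=0$ and $|\nu|\le\Delta$. The constants $c,C$ depend only on $T$ and $\Delta$. The coupling $K$ is large, $\ell=\log K$, and $o(1)$ refers to $K\to\infty$.

\subsection{Outline of the proof of Theorem \ref{th:1}}
The mechanical energy
\[
e=\frac k2+\frac K2(1-\rho^2)
\]
satisfies
\begin{equation}\label{energy}
e'=-k+T+\E[\nu\omega]\le-\frac k2+C_0,\qquad C_0=T+\frac{\Delta^2}2 .
\end{equation}
Let $\rho_*=C_*(\ell^2/K)^{1/3}$, where $C_*\ge1$ is fixed below. We call a solution \emph{captured} if $e(t_0)<K/2-K\rho_*^2$ for some $t_0$. This is an open condition on the datum, and it follows from \eqref{crit} at $t_0=0$.

We first show that the energy of a captured solution drops to $O(\ell^2)$. The equation is then a small perturbation of a damped harmonic oscillator, and any two such solutions approach each other in the frames attached to their mean phases. Section \ref{sec:inc} shows that all other solutions are of type (I).

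\subsection{Decay of the energy}
The first lemma expresses that a noisy oscillator cannot rest near the top of the potential.

\begin{lemma}\label{lem:escape}
Let $K^{1/2}\le R_0\le K$, $\tau=8\ell/\sqrt{R_0}$ and $I=[s,s+\tau]$. Suppose that $h$ is $C^1$ and $|h|\ge R_0$ on $I$. Then any solution of \eqref{sde} in this field satisfies
\[
\E(1-\cos x_s)\le C\,\av{\E\sin^2x+\tau^2\,\E x'^2}_I+2K^{-2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the event that $\cos x\le-1/2$ on all of $I$. We claim that $\mathbb P(\mathcal A)\le K^{-2}$. Condition on $\nu$ and on the state at time $s$. Write $B_u-B_s=\beta_u+\xi\,(u-s)/\sqrt\tau$, where $\xi$ is a standard Gaussian variable independent of the Brownian bridge $\beta$, and fix $\beta$.

Suppose that two values $\xi_1<\xi_2$ both lead to $\mathcal A$. The two paths $x$, lifted to $\R$, stay in the same interval of length $2\pi/3$. Their difference $z$ therefore solves
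\[
z''+z'=c(u)\,z+\gamma,\qquad z(s)=z'(s)=0,\qquad c(u)\ge\frac{R_0}2,\quad\gamma=\sqrt{2T/\tau}\,(\xi_2-\xi_1).
\]
We compare with the equation for $c=R_0/2$, whose positive exponent is at least $\sqrt{R_0}/2$. This gives
\[
\frac{2\pi}3\ge z(s+\tau)\ge\frac{2\gamma}{R_0}\Big(\frac{K^4}2-1\Big).
\]
Hence the values of $\xi$ leading to $\mathcal A$ lie in an interval of length $CK^{-3}$, which proves the claim.

Outside $\mathcal A$ we have, path by path, $1-\cos x_s\le C\av{\sin^2x+\tau^2x'^2}_I$. This is trivial if $\tau^2\av{x'^2}_I\ge1/100$. Otherwise $x$ varies by at most $1/10$ on $I$, so $\cos x\ge-0.6$ and $1-\cos x\le3\sin^2x$ there. It then suffices to average the inequality $1-\cos x_s\le2(1-\cos x_u)+(x_u-x_s)^2$ over $u\in I$.
\end{proof}

\begin{proposition}\label{prop:decay}
If $C_*$ is large enough, every captured solution satisfies $e(t)\le C\ell^2$ for all large $t$.
\end{proposition}

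\begin{proof}
Let $\rho_0\in[K^{-1/3},1/2]$ and $R_0=K\rho_0$, and take $\tau$ as in Lemma \ref{lem:escape}. Assume that $\rho\ge\rho_0$ on $J=[t,t+4\tau]$. By \eqref{polar},
\[
R_0\,\E\sin^2x\le\rho''+\rho'+k+\Delta,\qquad\rho'^2\le k\,\E\sin^2x .
\]
Multiply the first inequality by $\zeta^2$, where $\zeta$ vanishes at the ends of $J$, equals $1$ on $[t+\tau,t+3\tau]$, and satisfies $|\zeta'|\le1/\tau$. Since $R_0\tau^2\ge1$,
\[
\int_J\zeta^2\rho''=-2\int_J\zeta\zeta'\rho'\le\frac{R_0}2\int_J\zeta^2\,\E\sin^2x+2\int_Jk .
\]
Consequently $R_0\int_{t+\tau}^{t+3\tau}\E\sin^2x\le C\int_J(k+1)$.

We also have $|\psi'|\le\sqrt k/\rho_0$, hence $\E x'^2\le4k/\rho_0^2$. For $s\in[t+\tau,t+2\tau]$, Lemma \ref{lem:escape} now gives
\[
K(1-\rho(s))=K\,\E(1-\cos x_s)\le C\,\Theta\,\av{k+1}_J,\qquad\Theta=\ell^2/\rho_0^3 .
\]
By \eqref{energy}, $e(t+4\tau)\le e(s)+1\le k(s)/2+K(1-\rho(s))+1$. Averaging in $s$ yields $\av k_J\ge c\,e(t+4\tau)/\Theta-C$. Inserting this in \eqref{energy}, we find a constant $C_1\ge1$ such that
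\begin{equation}\label{step}
e(t+4\tau)-C_1\Theta\le(1+c\tau/\Theta)^{-1}\big(e(t)-C_1\Theta\big).
\end{equation}

Choose $C_*^3=8C_1$, so that $C_1\Theta\le K/8$ when $\rho_0\ge\rho_*$. For such $\rho_0$, suppose that $e(t)\le K/2-K\rho_0^2$. On $J$ the energy increases by at most $1$, so $\rho^2\ge1-2e/K\ge\rho_0^2$ there. Thus \eqref{step} applies, and the same bound on $e$ holds at time $t+4\tau$. By induction, $\limsup e\le C_1\Theta+1$. Taking $\rho_0=\rho_*$ shows that $e\le K/4$ eventually. We may then take $\rho_0=1/2$, which gives the result.
\end{proof}

\subsection{The equation in the moving frame}
Consider a captured solution, and shift time so that $e\le C\ell^2$ for $t\ge0$. Then $k+K-R\le C\ell^2$ and $|\psi'|\le C\ell$. With $v=\omega-\psi'$ and $a=\psi''+\psi'$, the process solves
\begin{equation}\label{frame}
\dD x=v\,\dD t,\qquad\dD v=(-v-K\sin x+\nu+b)\,\dD t+\sqrt{2T}\,\dD B,\qquad b=(K-R)\sin x-a .
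\end{equation}
The coefficients are determined by the law $\mu_t$ of $(x,v,\nu)$. Indeed, using the angular part of \eqref{r2nd} together with $\E\sin x=\E\nu=0$, we get
\begin{equation}\label{coef}
K-R=K\,\E(1-\cos x),\qquad\rho\,a=\E\big[(R\sin x-\nu)(1-\cos x)-v^2\sin x\big].
\end{equation}
In particular $|b|\le C\ell^2$. We now regard $b$ as given and study the linear dynamics \eqref{frame}, using the energy of a single oscillator,
\[
\cE=\frac{v^2}2+K(1-\cos x).
\]

\begin{lemma}\label{lem:drift}
For the solution of \eqref{frame} started from any point at any time $s\ge0$,
\[
\E\,\cE_t^3\le Ce^{-c(t-s)/\ell^2}\cE_s^3+C\ell^{18},\qquad t\ge s.
\]
\end{lemma}

\begin{proof}
Let $\tau=8\ell/\sqrt{K/2}$ and $J=[s,s+4\tau]$. The generator $\cL$ of \eqref{frame} satisfies
\[
\cL\cE\le-\frac{v^2}2+C\ell^4,\qquad K\sin^2x\le-\cL(v\sin x)+C(v^2+\ell^2).
\]
These inequalities play the roles of \eqref{energy} and \eqref{polar} in the previous proof. With the same cutoff, and $|\E[v\sin x]|^2\le\E v^2\,\E\sin^2x$, we get $K\int_{s+\tau}^{s+3\tau}\E\sin^2x\le C\int_J(\E v^2+\ell^2)$. Lemma \ref{lem:escape} with $R_0=K/2$ then gives
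\[
\E\,\cE_{s+4\tau}\le\av{\E\,\cE}_{[s+\tau,s+2\tau]}+1\le C\ell^2\av{\E v^2+\ell^2}_J .
\]
Therefore the increment $Y=\cE_{s+4\tau}-\cE_s$ satisfies $\E Y\le-c\tau\ell^{-2}\cE_s+C\tau\ell^4$.

The drift of $\cE$ and the rate of its quadratic variation are both $O(\cE+\ell^4)$. Put $\bar\cE=\cE_s+\ell^4$. The inequalities of Gr\"onwall and Burkholder give $\E|Y|^j\le C(\tau\bar\cE)^j+C(\tau\bar\cE)^{j/2}$ for $j=2,3$, and likewise for increments over shorter times. Expanding $(\cE_s+Y)^3$ and using $\tau\ll\ell^{-2}$, we obtain
\[
\E\,\cE_{s+4\tau}^3\le(1-c\tau\ell^{-2})\,\cE_s^3+C\tau\ell^4\bar\cE^2+C\tau^2\bar\cE^3\le(1-c'\tau\ell^{-2})\,\cE_s^3+C\tau\ell^{16}.
\]
The lemma follows by iteration.
\end{proof}

Set $W=1+(\cE/\ell^7)^{3/2}$, $|\mu|_W=\int W\dD|\mu|$ and $t_*=\ell^3$. Let $P_{t,s}$ denote the evolution of measures under \eqref{frame}.

\begin{lemma}\label{lem:harris}
For each $\nu$ and $t\ge s\ge0$ we have $|P_{t,s}\mu|_W\le C|\mu|_W$. If $\mu$ has mass zero, then $|P_{s+t_*,s}\mu|_W\le\frac14|\mu|_W$.
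\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:drift} and Jensen's inequality. Let $P_z$ be the law at time $s+t_*$ when the state at time $s$ is $z$. The same argument gives $\int(W-1)\,\dD P_z\le o(1)\,W(z)$. Hence
\[
|P_z-P_{z'}|_W\le\|P_z-P_{z'}\|_{TV}+o(1)\,(W(z)+W(z')).
\]
It suffices to bound the left side by $\frac14(W(z)+W(z'))$. Since the total variation is at most $2$, this holds when $W(z)+W(z')\ge10$.

In the remaining case $\cE(z),\cE(z')\le C\ell^7$. Lift the starting points to $|x|\le\pi$, and compare \eqref{frame} with the Gaussian process
\[
\dD x=v\,\dD t,\qquad\dD v=(-v-Kx+\nu-a)\,\dD t+\sqrt{2T}\,\dD B .
\]
In the variables $(y,v)=(\sqrt K\,x,v)$, its homogeneous flow is $O(e^{-t/2})$ and its limiting covariance is $T\,\mathrm{Id}$, uniformly in $K$. So the Gaussian laws issued from $z$ and $z'$ are $o(1)$ apart in total variation after time $t_*$. Moreover $\E|y|^6\le C\ell^{21}$ along the way. The two forces differ by
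\[
|K(x-\sin x)+(K-R)\sin x|\le CK^{-1/2}(|y|^3+\ell^2|y|).
\]
By Girsanov's theorem, the relative entropy of the Gaussian process with respect to \eqref{frame} is at most $C\ell^{24}/K$. Pinsker's inequality gives $\|P_z-P_{z'}\|_{TV}=o(1)$.
\end{proof}

\begin{proposition}\label{prop:wave}
There is a rotating wave with $1-|r_*|\le C\ell^2/K$ such that every captured solution satisfies {\rm(S)}. The wave is captured and orbitally stable.
\end{proposition}

\begin{proof}
Take two captured solutions, with laws $\mu_t,\tilde\mu_t$ in their own moving frames. By Proposition \ref{prop:decay} and Lemma \ref{lem:drift}, after a shift of time both satisfy $e\le C\ell^2$ and $\E W^2\le C$. Let $d(t)=|\mu_t-\tilde\mu_t|_W$.

We have $|\sin x|\le\sqrt{2\cE/K}$. So the second integrand in \eqref{coef} is bounded by $CK^{-1/2}(1+\cE^{3/2})\le CK^{-1/2}\ell^{11}W$. It follows from \eqref{coef} that
\[
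|R-\tilde R|\le\ell^7d,\qquad|a-\tilde a|\le CK^{-1/2}\ell^{11}d .
\]
Since $\int\sin^2x\,\dD\tilde\mu_t\le C\ell^2/K$, we deduce $\int|b-\tilde b|^2\dD\tilde\mu_t\le C\ell^{22}K^{-1}d(t)^2$.

Let $t\in[s,s+t_*]$, and let $\bar d$ be the supremum of $d$ on this interval. By Girsanov's theorem, the relative entropy of $\tilde\mu_t$ with respect to $P_{t,s}\tilde\mu_s$ is at most $C\ell^{25}K^{-1}\bar d^2$. Both measures have bounded $W^2$-moments, and the squared Hellinger distance is at most the relative entropy. The Cauchy-Schwarz inequality therefore gives $|\tilde\mu_t-P_{t,s}\tilde\mu_s|_W\le o(1)\,\bar d$. As $\mu_s$ and $\tilde\mu_s$ have the same $\nu$-marginal, Lemma \ref{lem:harris} yields
\[
\bar d\le Cd(s)+o(1)\,\bar d,\qquad d(s+t_*)\le\tfrac14d(s)+o(1)\,\bar d .
\]
Hence $d(s+t_*)\le d(s)/2$.

Applying this to a solution and its time translates, we see that $\mu_t$ converges exponentially fast. The limit is the same for all captured solutions, and such solutions exist (take $\theta=\omega=0$ initially). By \eqref{coef}, $R\to R_*$ and $a\to\Omega$ exponentially fast, for some constants $R_*$ and $\Omega$. Since $\psi''+\psi'=a$, the function $\psi-\Omega t$ converges exponentially fast, and so does $h(t)e^{-i\Omega t}$. In the frame rotating at speed $\Omega$, Section \ref{sec:basic} then shows that $f(t)$ converges exponentially fast in $\|\cdot\|$ to the invariant measure of the limiting field. Passing to the limit in $h=Kr$ shows that this measure defines a solution. It is the desired wave, and its energy is at most $C\ell^2$.

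All waiting times and constants above are uniform on a small neighborhood of the wave in $\cP_g$. The convergence to its orbit is thus uniform there. Together with continuous dependence on finite time intervals, this gives orbital stability.
\end{proof}

\section{Solutions that do not synchronize}\label{sec:inc}

We now consider a solution that is not captured, so that $e\ge K/2-K\rho_*^2$ at all times. If $\delta$ is bounded below, then \eqref{r2nd} amplifies $r$ at a rate of order $\sqrt K$, and such a solution must have $\rho=O(1/K)$. The main task is to keep $\delta$ away from zero, which we do by bounding the entropy.

\subsection{Basic estimates}
Call $t$ \emph{admissible} if $e(t)\le K/2+2C_0$. By \eqref{energy}, $e'\le-(e-K/2)+C_0$. So all times after an admissible time are admissible, and all large times are admissible with strict inequality. At admissible times,
\begin{equation}\label{adm}
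k\le K\rho^2+4C_0,\qquad\rho\le K^{-1/13}.
\end{equation}
The first bound is the definition. For the second, \eqref{energy} gives $\int_t^{t+1}k\le CK\rho_*^2$. Since $K\rho^2\le k+2K\rho_*^2$, it follows that $\int_t^{t+1}\rho^2\le C\rho_*^2$. Now $|\rho'|\le\sqrt k\le\sqrt K\rho+C$. If $\rho(t)\ge K^{-1/2}$, then $\rho\ge\rho(t)/2$ on $[t,t+cK^{-1/2}]$, and so $\rho(t)^2\le CK^{1/2}\rho_*^2\le K^{-2/13}$.

\begin{lemma}\label{lem:slave}
Let $\delta_1\in(0,1/2]$, let $K$ be large depending on $\delta_1$, and define $\beta>1$ by $\beta(\beta-1)=K\delta_1/4$. If $s$ is admissible and $\delta\ge\delta_1$ on $[s,t]$, then
\[
R(t)\le e^{-\beta(t-s)}R(s)+C/\delta_1 .
\]
\end{lemma}

\begin{proof}
At admissible times where $\rho>0$ and $\delta\ge\delta_1/2$, \eqref{polar} and \eqref{adm} give
\begin{equation}\label{repel}
\rho''+\rho'\ge\frac{K\delta_1}4\rho-C_2,\qquad C_2=4C_0+\Delta .
\end{equation}
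For $\xi=\rho'+\beta\rho$, this reads $\xi'\ge(\beta-1)\xi-C_2$.

Suppose that $\rho>0$ and $\xi>2C_2/(\beta-1)$ at some $u\in[s,t]$. As long as $\delta\ge\delta_1/2$, the function $\xi$ grows at rate at least $(\beta-1)/2$, and $\rho$ stays positive. Let $[u,u']$ be such an interval, with $u'\le u+K^{-1/4}$. Integrating \eqref{repel} and using \eqref{adm}, we get $K\delta_1\int_u^{u'}\rho\le C\sqrt K\,K^{-1/13}$. Since $|\delta'|\le\sqrt k\le\sqrt K\rho+C$, the variation of $\delta$ on $[u,u']$ is $o(1)$. We may therefore take $u'=u+K^{-1/4}$. But then $\xi(u')$ exceeds every power of $K$, whereas $\xi\le C\sqrt K$ by \eqref{adm}.

Hence $\rho'+\beta\rho\le2C_2/(\beta-1)$ wherever $\rho>0$ on $[s,t]$. Integration gives the lemma.
\end{proof}

\subsection{A bound on the free energy}
Write $H=\int H(f_\nu)\,\dD g$ and $D=\int D(f_\nu)\,\dD g$, and set $\cF=H-K\rho^2/2$. By Lemma \ref{lem:ent} with $b=\nu+F$, the free energy $\cF$ is finite at positive times, and
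\begin{equation}\label{free}
\cF(t)+\int_s^tD\le\cF(s)+\int_s^t\E[\nu\omega]\le\cF(s)+\frac12\int_s^t(D+\Delta^2).
\end{equation}
The last step uses \eqref{loceq}.

\begin{lemma}\label{lem:window}
There are $t_w\ge1$ and $L_0$, independent of $K$, with the following property. Let $t$ be admissible with $\cF(t)<\infty$, and let $J=[t,t+t_w]$. Then either $\cF(t+t_w)\le\cF(t)-1$, or there is $s\in J$ with $R(s)\le L_0$ and $\cF(s)\le L_0$.
\end{lemma}

\begin{proof}
Suppose that $\cF(t+t_w)>\cF(t)-1$. By \eqref{free} and \eqref{loceq}, $\av{D+k}_J\le C$. Let $\delta_0\in(0,1/4]$ be a small constant, to be fixed together with $t_w$.

\emph{Case 1: $\delta\ge\delta_0$ somewhere in $J$.} Since $|\delta'|\le\sqrt k$, we have $\delta\ge\delta_0/2$ on a subinterval of $J$ of length $c\delta_0^2/t_w$. For large $K$, Lemma \ref{lem:slave} gives $R\le C/\delta_0$ on its second half, and then $k\le C$ there by \eqref{adm}. At the right endpoint, \eqref{reg} bounds $H$ by a constant depending only on $T,\Delta,\delta_0,t_w$. This is the second alternative.

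\emph{Case 2: $\delta\le\delta_0$ on $J$.} We show that this is impossible. The idea is that two narrow clusters extract little work from the torques, so they are close to local equilibrium, and thermal motion then spreads them.

Write $r_2=|r_2|e^{2i\alpha}$ and $y=\theta-\alpha$. Then $|r_2|\ge1/2$, $\E\sin^2y=\delta$ and $|\alpha'|\le2\sqrt k$. Since $\E\nu=0$,
\[
\E[\nu\omega]=\E[\nu y']=\frac12\big(\E[\nu\sin2y]\big)'+2\,\E[\nu y'\sin^2y].
\]
The last term is at most $C\sqrt{k\delta_0}$. The first inequality in \eqref{free} therefore improves our bound to
\[
\av D_J\le C\eta,\qquad\eta=t_w^{-1}+\delta_0^{1/2}.
\]

Let $\zeta\ge0$ be a smooth function supported in $J$, with $\int\zeta=1$, $\zeta\le C/t_w$ and $|\zeta'|+|\zeta''|\le C/t_w^2$. Put $\Lambda=\delta_0^{-1/4}$ and $p=(\rho^2+\Lambda^2/K^2)^{1/2}$. This is a convex function of $r$, with gradient $h/(R^2+\Lambda^2)^{1/2}$. Using \eqref{vir}, \eqref{loceq} and $\E[\nu F]\ge-(\E F^2+\Delta^2)/2$, we obtain
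\[
G:=\frac{\E F^2}{(R^2+\Lambda^2)^{1/2}}\le2(p''+p')+\frac{\Delta^2}\Lambda+2T\rho+2\sqrt{kD}.
\]
By \eqref{adm}, $p=o(1)$. Hence $\int\zeta G\le C\sqrt\eta+o(1)$.

We now use the second harmonic, which satisfies $r_2''+r_2'=\E[(2i(\nu+F)-4\omega^2)e^{2i\theta}]$. Take the scalar product with $r_2$. By \eqref{loceq}, $|r_2'|^2\le4D$ and $\E[\omega^2\cos2y]\ge T|r_2|-\sqrt{kD}$. Therefore
\[
T\le4T|r_2|^2\le-\tfrac12(|r_2|^2)''-\tfrac12(|r_2|^2)'+4D+4\sqrt{kD}+4\Delta\sqrt\delta+4\sqrt{\delta\,\E F^2}.
\]
If $R\le\Lambda$, then $\sqrt{\delta\,\E F^2}\le\delta_0^{1/4}$. If $R\ge\Lambda$, then $\delta\le\E F^2/R^2$ gives $\sqrt{\delta\,\E F^2}\le\sqrt2\,G$. Integrating against $\zeta$, we conclude that $T\le C\sqrt\eta+o(1)$. This fails once $\delta_0$ is small, $t_w$ is large and then $K$ is large.
\end{proof}

\begin{proposition}\label{prop:small}
A solution that is not captured has an admissible time $s$ with $R(s),\cF(s)\le L_0$. For each $L$ there are $C_L,\delta_L,K_L>0$ such that, if $K\ge K_L$ and $R(s),\cF(s)\le L$ at an admissible time $s$, then
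\[
R\le C_L,\qquad\delta\ge\delta_L,\qquad H\le C_L\qquad\text{on }[s,\infty).
\]
\end{proposition}

\begin{proof}
Since $\cF\ge-K/2$, the first alternative of Lemma \ref{lem:window} cannot hold on all consecutive windows. This proves the first claim.

For the second, Lemma \ref{lem:window} and \eqref{free} give $\cF\le L':=\max(L,L_0)+\Delta^2t_w$ on $[s,\infty)$. As long as $K\rho^2\le2$, we thus have $H\le L'+1$. By convexity, $H/T$ bounds the entropy of the law of $\theta$ relative to the uniform law. By Chebyshev's inequality, that law gives mass at least $3/4$ to a set of length $C\sqrt\delta$. Hence $\delta\ge\delta_L$ for some $\delta_L>0$. Lemma \ref{lem:slave} then gives $R\le L+C/\delta_L$, so that $K\rho^2=R^2/K\le1$ for large $K$. By continuity, these bounds hold on $[s,\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}}
By Propositions \ref{prop:wave} and \ref{prop:small}, captured solutions are of type (S) and all others are of type (I). For large $K$ the two types exclude each other. This proves (i) and (ii).

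For (iii), let $f$ be of type (I). Take $s$ so large that it is admissible with strict inequality, and that $R,H,\|f\|\le C$ and $\delta\ge\delta_1>0$ on $[s,\infty)$. The constants are independent of $K$, by Proposition \ref{prop:small} and \eqref{mix}. Let $\tilde f$ be the solution with
\[
\tilde f(s)=(1-\eta)f(s)+\eta\,(1+\cos\theta)f_\infty .
\]
We claim that $\tilde f$ is captured for all small $\eta>0$.

Suppose not. For small $\eta$, the time $s$ is admissible for $\tilde f$, and $\tilde R(s),\tilde H(s)\le C$ by convexity. So $\tilde R\le C$ on $[s,\infty)$ by Proposition \ref{prop:small}. Let $y=|\tilde r-r|$. Then $y(s)\ge\eta/4$ and $|y'(s)|\le C\eta$. Subtracting the two equations \eqref{r2nd}, and using \eqref{duh} and Lemma \ref{lem:mix}, we get, while $y>0$,
\[
y''+y'\ge K\delta_1y-C\|\tilde f-f\|,\qquad\|\tilde f(t)-f(t)\|\le C\eta+CK\int_s^t\frac{y(u)}{\sqrt{t-u}}\,\dD u .
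\]
Put $\gamma=K^{1/4}$. As long as
\begin{equation}\label{cone}
y(u)\le2e^{-\gamma(t-u)}y(t)\qquad\text{for all }u\in[s,t],
\end{equation}
we have $\|\tilde f-f\|\le CK\gamma^{-1/2}y$, and hence $y''+y'\ge K\delta_1y/2$. Then $w=y'/y$ satisfies $w'\ge K\delta_1/2-w-w^2$ and $w(s)\ge-C$. It follows that $w\ge-C$ throughout, and that $w\ge\gamma$ after a time $C\gamma/K$. So \eqref{cone} holds with $3/2$ in place of $2$, and by continuity it holds for all $t$. This makes $y$ unbounded, which is absurd. \qed

\section{The phase transition for narrow frequency laws}\label{sec:narrow}

From now on $g$ is even and $\eps=\int|\nu|\,\dD g\le1$. We write $S^\nu_{t,s}$ for the evolution in the field $h(t)$ of the solution under consideration.

\subsection{Outline of the proof of Theorem \ref{th:2}}
We compare the solution with an auxiliary population of identical oscillators, driven by the same field $h$. For that population the entropy inequality has no work term. The errors in the comparison are $\eps$ times a weighted integral over the past of $|h'|$, or of $|h|$, so they can be absorbed by the dissipation. We obtain $h'\in L^2(0,\infty)$ for bounded couplings, and $h\in L^2(0,\infty)$ for solutions of type (I) at large couplings. Density of the basin then follows from analyticity. Both cases use the following lemma.

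\begin{lemma}\label{lem:comp}
Let $|h|\le b_0$. Suppose that measures $\phi_\nu(t)$ and $q_\nu(t)$ of mass zero satisfy, for all $t\ge t_0\ge t_1$,
\[
\phi_\nu(t)=S^\nu_{t,t_0}\phi_\nu(t_0)+\int_{t_0}^tS^\nu_{t,s}q_\nu(s)\,\dD s .
\]
Assume that $|q_\nu|_\nu\le Cw$ for all $\nu$, and $|q_\nu-q_0|_0\le C|\nu|w$ for $|\nu|\le1$, where $w=w(t)\ge0$. Set $\phi=\phi_\nu\,g(\dD\nu)$, $A=\|\phi\|$, and
\[
\phi^0(t)=\int_{t_0}^tS^0_{t,s}q_0(s)\,\dD s,\quad N(t)=\int_{t_0}^te^{-\lambda(t-s)}w\,\dD s,\quad d(t)=e^{-\lambda(t-t_0)}A(t_0)+\eps N(t).
\]
Then
\begin{equation}\label{comp}
A(t)\le C\big(e^{-\lambda(t-t_0)}A(t_0)+N(t)\big),\qquad\Big|\int O\,\dD\phi-\int O\,\dD\phi^0\Big|\le Cd
\end{equation}
for $O=e^{i\theta}$, $\omega e^{i\theta}$, $\nu e^{i\theta}$, and also for $O=\omega^2e^{i\theta}$ if $g$ is supported in $[-1,1]$. Here $\nu=0$ for $\phi^0$.

If moreover $\int_t^\infty w^2\le C'A(t)^2$ for all $t\ge t_1$, then $A(t)\le C''e^{-c(t-t_1)}A(t_1)$, where $C''$ and $c>0$ depend only on the preceding constants.
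\end{lemma}

\begin{proof}
The first bound is \eqref{mix}. For the second, we use \eqref{dnu} when $|\nu|\le1$. When $|\nu|>1$, we bound the two terms separately by \eqref{mix} and use $1+|\nu|\le2|\nu|$.

Under the last hypothesis, \eqref{comp} gives $A(t)\le CA(s)$ for $t\ge s$, and $Z(t):=\int_t^\infty A^2\le CA(t)^2=-CZ'(t)$. So $Z$ decays exponentially, and $A(t+1)^2\le CZ(t)$ concludes the proof.
\end{proof}

\subsection{Bounded couplings}\label{sub:bounded}
Fix $K_1>2T$ and let $K\le K_1$. By rotation invariance and the analyticity of $\pi_{\nu,h}$, we can write $r[\pi_{\nu,h}]=h\,p_\nu(|h|^2)$, with $\|p_\nu-p_0\|_{C^1[0,K_1^2]}\le C\min(|\nu|,1)$. Reflection gives $p_{-\nu}=\overline{p_\nu}$, so $p=\int p_\nu\,\dD g$ is real. The measure $\pi_{0,h}$ is a Gibbs measure, proportional to $Me^{h\cdot e^{i\theta}/T}$. Hence
\[
p_0(s)=\frac{I_1(\sqrt s/T)}{\sqrt s\,I_0(\sqrt s/T)}=\sum_{n\ge1}\frac{2T}{s+T^2j_n^2},
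\]
where $I_0,I_1$ are the modified Bessel functions and $j_n$ are the positive zeros of $J_0$. For small $\eps$, it follows that $p>0$ and $\dD p/\dD s<0$ on $[0,K_1^2]$.

In the stationary dynamics without field, $\theta_u-\theta_0$ is Gaussian with mean $\nu u$ and variance $2T(u-1+e^{-u})$, and $\partial\theta_u/\partial\omega_0=1-e^{-u}$. So \eqref{neumann} gives
\[
p_\nu(0)=\frac12\int_0^\infty(1-e^{-u})\,e^{i\nu u-T(u-1+e^{-u})}\,\dD u .
\]
Thus $K_c:=1/p(0)$ equals $m\kappa_c$, and $K_c<K_1$ for small $\eps$. Define
\[
U(h)=\frac{|h|^2}{2K}-\frac12\int_0^{|h|^2}p(s)\,\dD s,\qquad\nabla U(h)=\frac hK-r[\pi_h].
\]
The stationary states are the measures $\pi_h$ with $\nabla U(h)=0$. In the disc $|h|\le K$, the critical points are as follows.
\begin{itemize}
\item If $K\le K_c$, the only one is $0$. It is nondegenerate for $K<K_c$, and $U\sim c|h|^4$ near $0$ for $K=K_c$.
\item If $K>K_c$, they are the nondegenerate maximum $0$ and a circle $|h|=R_*$ of radially nondegenerate minima, given by $p(R_*^2)=1/K$.
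\end{itemize}
The last equation proves part (iii) of Theorem \ref{th:2}.

\begin{proposition}\label{prop:popov}
Let $\eps$ be small enough, depending on $T$ and $K_1$, and put $A(t)=\|f(t)-\pi_{h(t)}\|$. Then $|\nabla U(h(t))|\le A(t)$, and for all $t\ge t_0\ge0$,
\begin{equation}\label{popov}
\frac1{4K_1^2}\int_{t_0}^t|h'|^2\le U(h(t_0))-U(h(t))+CA(t_0)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lem:comp} applies to $\phi_\nu=f_\nu-\pi_{\nu,h(t)}$, with $q_\nu=-\frac{\dD}{\dD t}\pi_{\nu,h(t)}$ and $w=|h'|$. Since $r=h/K$, we have $r[\phi]=\nabla U(h)$, which gives the first claim.

The measure $f^0=\pi_{0,h(t)}+\phi^0$ equals $S^0_{t,t_0}\pi_{0,h(t_0)}$. Let $r^0=r[f^0]$. The function $\omega e^{i\theta}$ has zero mean under every $\pi_{\nu,h}$, so \eqref{comp} gives
\begin{equation}\label{err}
|r[\phi^0]-\nabla U(h)|+|(r^0)'-h'/K|\le Cd .
\end{equation}
The relative entropy of $f^0$ with respect to $\pi_{0,h}$, multiplied by $T$, equals
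\[
H(f^0)-h\cdot r^0+T\log I_0(|h|/T).
\]
It is nonnegative and vanishes at time $t_0$. The gradient of the last term is $r[\pi_{0,h}]$, and the work term in \eqref{ent} is $h\cdot(r^0)'$. Hence \eqref{ent} and \eqref{loceq} yield
\[
\int_{t_0}^t|(r^0)'|^2\le\int_{t_0}^tD(f^0)\le-\int_{t_0}^th'\cdot r[\phi^0].
\]
Inserting \eqref{err}, we get
\[
\frac1{2K_1^2}\int_{t_0}^t|h'|^2\le U(h(t_0))-U(h(t))+C\int_{t_0}^t(|h'|\,d+d^2).
\]
Finally, $\int_{t_0}^td^2\le CA(t_0)^2+C\eps^2\int_{t_0}^t|h'|^2$ by Young's convolution inequality. For small $\eps$ this gives \eqref{popov}.
\end{proof}

\emph{Convergence.} By \eqref{popov}, $Y(t):=\int_t^\infty|h'|^2$ is finite. Then \eqref{comp} gives $A\to0$, so $\nabla U(h)\to0$ and $|h|$ converges to a critical radius. Let $U_\infty$ be the corresponding critical value.

If $K\ne K_c$, then $|U-U_\infty|\le C|\nabla U|^2$ near this radius. So \eqref{popov} gives $Y(t)\le CA(t)^2$ for large $t$. By Lemma \ref{lem:comp}, $A$ and $Y$ decay exponentially. Hence $h$ and $f$ converge exponentially fast.

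If $K=K_c$, then $|U|\le C|\nabla U|^{4/3}$, so $Y\le CA^{4/3}$. By \eqref{comp}, $Z(t)=\int_t^\infty A^2$ satisfies $Z\le C(-Z')^{2/3}$, and thus $Z=O(t^{-2})$. Since $Y$ is nonincreasing,
\[
Y(t)\le C\min_{[t/2,t]}A^{4/3}=O(t^{-2}).
\]
Summing over dyadic intervals gives $|h(t)|\le\int_t^\infty|h'|=O(t^{-1/2})$. Also $A=O(t^{-1})$ by \eqref{comp}. This proves part (i).

\emph{Stability.} Let $K>K_c$. By \eqref{popov}, $U(h(t))\le U(h(0))+CA(0)^2$. If $f_{\rm in}$ is close to the circle $\{\pi_h:|h|=R_*\}$, then $|h|$ stays close to $R_*$. Moreover $Y(0)$ is small, so $A$ stays small. The circle is therefore asymptotically stable, and its basin is open.

Let $\cN$ be the complement of this basin in $\cP_g$, that is, the set of data whose solution tends to $f_\infty$. If $f_{\rm in}\in\cN$ is close to $f_\infty$, then \eqref{popov} with $U_\infty=0$ shows that $Y(0)$ is small. So $A$ and $\nabla U(h)$ stay small, and by continuity $h$ stays near $0$, where $|h|\le CA$. The argument for exponential convergence then applies from time $0$, and gives
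\begin{equation}\label{unif}
\|f(t)-f_\infty\|\le Ce^{-ct}\|f_{\rm in}-f_\infty\|\qquad\text{for }f_{\rm in}\in\cN\text{ near }f_\infty,
\end{equation}
with constants that may depend on $K$.

\subsection{Large couplings}\label{sub:large}
Now let $g$ be supported in $[-1,1]$, and let $K$ be large enough for Sections \ref{sec:sync} and \ref{sec:inc} to apply with $\Delta=1$. The reflection $(\theta,\omega,\nu)\mapsto-(\theta,\omega,\nu)$ preserves captured solutions, so $\Omega=0$ by the uniqueness of the wave. Let $\cN$ be the closed set of data that are not captured.

\begin{proposition}\label{prop:large}
There are $K_1>2T$ and $\eps_1>0$, depending only on $T$, such that if $K\ge K_1$ and $\eps\le\eps_1$, then every solution with datum in $\cN$ converges exponentially fast to $f_\infty$, and \eqref{unif} holds.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:small}, $R\le b_0$ and $\delta\ge\delta_1$ after some time $t_1$, with $b_0,\delta_1$ depending only on $T$. If $f_{\rm in}$ is close enough to $f_\infty$, we may take $t_1=1$. Indeed, time $0$ is then admissible, $R\le1$ on $[0,1]$, and $\cF(1)\le C$ by \eqref{reg}.

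Apply Lemma \ref{lem:comp} to $\phi_\nu=f_\nu-\pi_{\nu,0}$, with $q_\nu=-\partial_\omega(F\pi_{\nu,0})$ and $w=R$. Now $A=\|f-f_\infty\|$, and $f^0=M+\phi^0$ equals $S^0_{t,t_0}M$. Let $D^0=D(f^0)$. Since $H(M)=0$, \eqref{ent} and \eqref{comp} give
\[
\int_{t_0}^tD^0\le\int_{t_0}^th\cdot(r^0)'\le\frac K2\rho(t)^2+C\int_{t_0}^tR\,d .
\]
By \eqref{comp} and \eqref{loceq}, we have $|\E[\nu F]|\le CRd$ and $|\E[\omega^2e^{i\theta}]-Tr|\le C(\sqrt{D^0}+d)$. Also $h\cdot r''\le(h\cdot r')'$. So \eqref{vir} implies
\[
\delta_1R^2\le\Big(h\cdot r'+\frac K2\rho^2\Big)'+\frac TKR^2+CR\big(\sqrt{D^0}+d\big).
\]
Choose $K_1\ge2T/\delta_1$. Integrating and using Young's inequality, we obtain
\[
\int_{t_0}^tR^2\le C\Big(|h\cdot r'|(t_0)+|h\cdot r'|(t)+K\rho(t)^2+A(t_0)^2+\eps^2\int_{t_0}^tR^2\Big),
\]
where $C$ does not depend on $K$. For $\eps\le\eps_1$ the last term is absorbed, so
\[
\int_{t_0}^tR^2\le CK\big(A(t_0)^2+A(t)^2\big).
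\]
Since $A$ is bounded, $R\in L^2$, and then $A\to0$ by \eqref{comp}. Letting $t\to\infty$ gives $\int_{t_0}^\infty R^2\le CKA(t_0)^2$ for all $t_0\ge t_1$. The last part of Lemma \ref{lem:comp} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:2}}
Take $K_1$ and $\eps_1$ from Proposition \ref{prop:large}. Then choose $\Delta_0$ so that, after rescaling, $g$ is supported in $[-1,1]$, $\eps\le\eps_1$, and Section \ref{sub:bounded} applies for $K\le K_1$. For the last assertion of the theorem we use only Section \ref{sub:bounded}, with $K_1=m\kappa_1$. In both cases everything has been proved, except that the closed set $\cN$ has empty interior when $K>K_c$.

Let $X_0\subset X$ be the subspace of measures with zero $\nu$-marginal. Let $\Phi$ be the time-one map, acting on $u=f-f_\infty\in X_0$; it is analytic near $0$. By \eqref{duh}, $\dD\Phi(0)$ is the sum of two operators. The first is the evolution without field, whose spectral radius on $X_0$ is at most $e^{-\lambda}$. The second depends on $u$ only through the linearized field on $[0,1]$. That field is Lipschitz in time with norm at most $C\|u\|$, so the second operator is compact. We can therefore choose $\vartheta\in(\max(e^{-c},e^{-\lambda}),1)$, with $c$ as in \eqref{unif}, such that $\dD\Phi(0)$ has no spectrum on the circle $|z|=\vartheta$.

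By the strong stable manifold theorem, for small $\varrho>0$, the set of $u$ near $0$ with $\sup_n\vartheta^{-n}\|\Phi^n(u)\|\le\varrho$ is the graph of an analytic map over the spectral subspace for $|z|<\vartheta$. (Irwin's proof \cite{Ir} applies the implicit function theorem in a weighted sequence space. It preserves analyticity and does not require $\Phi$ to be invertible.) In view of \eqref{unif}, there is thus an analytic map $\Gamma$ such that, near $f_\infty$,
\[
\cN=\{f\in\cP_g:\ \Gamma(f)=0\}.
\]

Given $f_{\rm in}\in\cP_g$, consider the segment $f^s=(1-s)f_{\rm in}+sf_*$ and the closed set $\Sigma=\{s\in[0,1]:f^s\in\cN\}$. Let $s_0$ be an accumulation point of $\Sigma$. Choose $t$ so that the solution $f^{s_0}(t)$ is close to $f_\infty$. Near $s_0$, the set $\Sigma$ is the zero set of the analytic map $s\mapsto\Gamma(f^s(t))$, so it contains a neighborhood of $s_0$ in $[0,1]$. The accumulation points of $\Sigma$ therefore form an open and closed subset of $[0,1]$. This subset does not contain $1$, so it is empty, and $\Sigma$ is finite. Hence $f^s$ synchronizes for all small $s>0$. \qed

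\section{Conclusion}\label{sec:con}

We have shown that the inertial Kuramoto-Sakaguchi equation synchronizes at strong coupling, for any inertia, any positive noise and any compactly supported frequency law. For even and narrow laws, we have described its long time behavior at every coupling. In that case the linear threshold is also the global one, the transition is continuous, and generic data converge to the synchronized states.

Three questions remain. The first is the dynamics at intermediate couplings for broad laws, where hysteresis is expected. The second is to extend Theorem \ref{th:1} to unbounded laws, whose tails contain oscillators that switch very slowly between locked and running motion. The third is to make the estimates uniform as $m\to0$, which would be a step toward a version of the diffusion limit of \cite{HSZ,FK} that is uniform in time in the synchronized phase.

\end{document}
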